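\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\setenumerate[1]{label=$(\arabic*)$,leftmargin=*}
\setitemize[1]{label=$-$,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\Aut{\mathcal{A}}
\newcommand\content[1]{\mathsf{alph}(#1)}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\step[1]{\stackrel{#1}{\Longrightarrow}}

\title[Separation by piecewise testable languages]{A short proof that separation by piecewise testable languages is in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The separation problem for piecewise testable languages asks whether two regular languages can be told apart by looking at scattered subwords of bounded length. It is known to be solvable in polynomial time from nondeterministic automata. We give a short, self-contained proof of this theorem. We assign weights to products of languages of the forms $\{\varepsilon,a\}$ and $B^*$, and we look at a lightest product containing a given word. This single choice replaces the factorization forests, Ramsey arguments, well-quasi-orders and normal forms of earlier proofs. It also shows that, for automata with at most $n$ states over an alphabet $A$, subwords of length at most $(2n)^{|A|}+1$ suffice whenever a separator exists.
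\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection*{The separation problem}
A language $L$ \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and does not meet $L_2$. Once a class of admissible separators is fixed, one would like to decide whether two given regular languages have a separator in that class, to do so efficiently, and to describe a separator when there is one. The first task already contains the membership problem for the class, since the only language separating $L$ from its complement is $L$.

This paper is about the class of piecewise testable languages, introduced by Simon~\cite{Simon}. Van Rooijen and Zeitoun~\cite{vRZ}, and independently Czerwi\'nski, Martens and Masopust~\cite{CMM}, proved that separability by such a language can be decided in time polynomial in the number of states of the input automata and in the size of the alphabet. The problem is in fact PTIME-complete~\cite{Masopust}. Our purpose is to give a simpler proof of the upper bound.

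\subsection*{The profinite and combinatorial approaches}
Decidability was first obtained through profinite semigroups, by combining results of Almeida~\cite{Almeida} and of Almeida and Zeitoun~\cite{AZ}. The resulting algorithm is exponential in the size of the alphabet. The algorithms of~\cite{vRZ,CMM} search instead for a pattern of letters and loops common to both automata. It is easy to find such a pattern, and easy to see that it rules out separation. The difficulty is to prove that inseparable languages always produce one. This has been done in several ways.
\begin{enumerate}[label=$\roman*)$]
\item In~\cite{vRZ}, and in~\cite{CMRZZ} for arbitrary languages, a pattern is extracted from each of two infinite sequences of words by the Factorization Forest Theorem. The two patterns are put in normal form, and the normal forms are proved to coincide.
\item Place, van Rooijen and Zeitoun~\cite{PRZ} use Ramsey's theorem to describe each word by an unambiguous template of bounded length, and then show that subwords detect templates. They obtain a bound, doubly exponential in the size of the alphabet, on the length of the subwords needed by a separator. Templates are used again in~\cite{PZcover} for the more general covering problem.
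\item In~\cite{CMM}, the lemmas of Higman and K\"onig show that inseparable languages admit an infinite \emph{tower}, that is, a sequence of words that increases for the subword ordering and alternates between the two languages. The pattern is then extracted from the tower.
\item Holub, Jir\'askov\'a and Masopust~\cite{HJM} (see also~\cite[Theorem~1]{HMT}) bound the height of finite towers. They factorize the words of a tower one after the other, each according to a run and to the factorization of its successor, and they weigh these factorizations. Two consecutive equal weights reveal a common pattern. Together with the reduction to towers of~\cite{CMM}, this is the shortest earlier proof we know of.
\end{enumerate}
There are also general frameworks that cover the problem, based on ideals of well-quasi-orders~\cite{GS} or on greatest fixpoints~\cite{PZfix}.

\medskip
Our proof of the difficult implication needs just one word from each language. Consider products of languages of the forms $\{\varepsilon,a\}$ and $B^*$. For automata with at most $n$ states, let $\{\varepsilon,a\}$ weigh $1$ and let $B^*$ weigh $(2n)^{|B|}$. Two observations suffice.
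\begin{itemize}
\item Two words with the same subwords up to length $(2n)^{|A|}+1$ have the same lightest products containing them.
\item Every run on a word follows the pattern spelled by such a lightest product. Indeed, a run that lacks a required letter or loop exhibits a lighter one.
\end{itemize}
So the two automata follow the same pattern, and there are no factorizations to compare or to align.

Several ingredients come from earlier work. The closest is~\cite{HJM,HMT}, to which we owe the idea of cutting a run into at most $n$ cyclic pieces and $n-1$ letters, and of paying for the cut with weights exponential in the size of the subalphabet. Our products are the classical ideals of the subword ordering~\cite{Jullien,ACBJ}, which Goubault-Larrecq and Schmitz~\cite{GS} connected to separation. Lemma~\ref{lem:products} and its proof by residuals are due to Karandikar and Schnoebelen~\cite{KS}. The pattern criterion, its easy direction and the algorithm are those of~\cite{vRZ,CMM}. Our contribution is to minimize the weight over \emph{all} products containing a word. The minimum depends neither on a run nor on a tower, and it can be read from short subwords. We prove everything we use.

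\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:toy} illustrates the weights on a one-letter alphabet, and is not needed afterwards. The theorem and its complete proof are in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $A$ is a finite alphabet, $\varepsilon$ is the empty word, and $\content u$ is the set of letters occurring in the word $u$. The \emph{residual} of a language $L$ by $u$ is $u^{-1}L=\{w\mid uw\in L\}$.

A \emph{nondeterministic finite automaton} (NFA) is a tuple $\Aut=(Q,A,I,F,\delta)$ with a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and transitions $\delta\subseteq Q\times A\times Q$. A path is \emph{successful} if it goes from $I$ to $F$, and $L(\Aut)$ is the set of labels of successful paths. For states $p,q$, a word $u$ and $B\subseteq A$, we write
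\begin{itemize}
\item $p\xrightarrow{\ u\ }q$ if some path from $p$ to $q$ has label $u$,
\item $p\xrightarrow{\subseteq B}q$ if $p\xrightarrow{\ u\ }q$ for some $u$ with $\content u\subseteq B$,
\item $p\xrightarrow{=B}q$ if $p\xrightarrow{\ u\ }q$ for some $u$ with $\content u=B$.
\end{itemize}
A \emph{loop} around $q$ is any path from $q$ to $q$. Paths may be empty, so $q\xrightarrow{=\varnothing}q$ always holds.

\section{A toy example: one-letter alphabets}
\label{sec:toy}

Over $A=\{a\}$, a language is piecewise testable when it is finite or cofinite. Two languages are therefore inseparable if they intersect or if both are infinite. The converse is obvious too, but let us derive it in the way that will generalize.

Take two inseparable languages, accepted by NFAs with at most $n$ states. Give weight $j$ to the language $\{\varepsilon,a\}^j=\{\varepsilon,a,\ldots,a^j\}$, and weight $2n$ to $a^*$. No Boolean combination of the finitely many such languages of weight at most $2n$ is a separator. Hence there are words $u,v$, one accepted by each automaton, that belong to exactly the same ones. Choose a lightest one containing $u$ and $v$.
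\begin{itemize}
\item If it is $\{\varepsilon,a\}^j$, then minimality forces $u=v=a^j$.
\item If it is $a^*$, then minimality forces $|u|,|v|\geq 2n$. Both automata must go through a nonempty loop, so both languages are infinite.
\end{itemize}
The star is so heavy that it is chosen only for words that force a loop. We now arrange the same for every subalphabet.

\section{A short proof of the PTIME bound for separation by a piecewise testable language}
\label{sec:main}

\subsection*{Piecewise testable languages}
A word $x$ is a \emph{subword} of $u$ if it is obtained by erasing letters from $u$. Let $\Sub_k(u)$ be the set of subwords of $u$ of length at most $k$, and write $u\sim_k v$ when $\Sub_k(u)=\Sub_k(v)$. This equivalence has finite index. It is a congruence, because $\Sub_k(uv)$ consists of the words of length at most $k$ in $\Sub_k(u)\Sub_k(v)$.

A language is \emph{piecewise testable} (PT) if it is a union of $\sim_k$-classes for some $k$. This amounts to being a finite Boolean combination of languages $A^*a_1A^*\cdots a_\ell A^*$, with $a_1,\ldots,a_\ell\in A$.

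\subsection*{Separation by a piecewise testable language}
Two languages $L_1,L_2$ are \emph{PT-separable} if some piecewise testable language separates $L_1$ from $L_2$. The smallest union of $\sim_k$-classes containing $L_1$ is the union of the classes that meet $L_1$. Therefore, $L_1$ and $L_2$ are \emph{not} PT-separable if and only if
\begin{equation}
\label{eq:insep}
\text{for every $k$, there are $u\in L_1$ and $v\in L_2$ with $u\sim_k v$.}
\end{equation}

\begin{theorem}[\cite{vRZ,CMM}]
\label{thm:main}
Whether two NFAs accept PT-separable languages is decidable in time polynomial in their numbers of states and in the size of the alphabet.
\end{theorem}

Taking a deterministic automaton and an automaton for its complement gives a result of Stern~\cite{Stern}.

\begin{corollary}
Piecewise testability of the language of a deterministic automaton is decidable in polynomial time.
\end{corollary}

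From now on, we fix two NFAs $\Aut_i=(Q_i,A,I_i,F_i,\delta_i)$, for $i=1,2$, each with at most $n\geq1$ states, and we set
\[
\kappa=(2n)^{|A|}+1.
\]

An \emph{atom} is an expression $a^?$ with $a\in A$, denoting $\{\varepsilon,a\}$, or an expression $B^*$ with $B\subseteq A$ possibly empty. A \emph{product} is a finite sequence of atoms $P=e_1\cdots e_m$. It denotes the concatenation of their languages, which is $\{\varepsilon\}$ if $m=0$. We use the same symbol for an expression and its language. For states $p,r$ of an NFA, define
\begin{align*}
p\step{a^?}r &\quad\text{if}\quad p\xrightarrow{\ a\ }r,\\
p\step{B^*}r &\quad\text{if}\quad p\xrightarrow{\subseteq B}q\xrightarrow{=B}q\xrightarrow{\subseteq B}r\ \text{ for some state $q$}.
\end{align*}
Note that the letter $a$ must actually be read in the first case. A \emph{$P$-path} is a sequence
\[
p_0\step{e_1}p_1\step{e_2}\cdots\step{e_m}p_m
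\]
with $p_0$ initial and $p_m$ final. Up to notation, these are the $(\vec u,\vec B)$-paths of~\cite{vRZ}.

The theorem is the conjunction of a criterion and of an algorithm testing it.

\begin{proposition}
\label{prop:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item\label{c:insep} $L(\Aut_1)$ and $L(\Aut_2)$ are not PT-separable.
\item\label{c:words} There are $u\in L(\Aut_1)$ and $v\in L(\Aut_2)$ with $u\sim_\kappa v$.
\item\label{c:path} For some product $P$, both $\Aut_1$ and $\Aut_2$ have a $P$-path.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{prop:algorithm}
Condition~\ref{c:path} can be tested in time polynomial in $n$ and~$|A|$.
\end{proposition}

In particular, if there is any piecewise testable separator, then the union of the $\sim_\kappa$-classes meeting $L(\Aut_1)$ is one. We begin with the algorithm.

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
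Given $(q_1,q_2)\in Q_1\times Q_2$, call $B\subseteq A$ \emph{good} if $q_i\xrightarrow{=B}q_i$ in $\Aut_i$ for both $i=1,2$. Start with $C=A$. As long as there are $a\in C$ and $i\in\{1,2\}$ such that $a$ occurs on no loop around $q_i$ with label in $C^*$, remove $a$ from $C$. There are at most $|A|$ removals, and each test is a reachability question in $\Aut_i$ restricted to $C$. Every good alphabet $B$ stays included in $C$, since the loops showing that $B$ is good prevent the removal of its letters. The final value of $C$ is itself good: around each $q_i$, concatenate one loop for each letter of $C$. We have thus computed the greatest good alphabet, which we denote by $C(q_1,q_2)$.

Let $G$ be the graph on $Q_1\times Q_2$ with an edge from $(p_1,p_2)$ to $(r_1,r_2)$ when some atom $e$ satisfies $p_i\step{e}r_i$ for both $i=1,2$. Edges given by atoms $a^?$ are read from the transitions. An atom $B^*$ giving this edge exists if and only if, for some pair $(q_1,q_2)$ and for $C=C(q_1,q_2)$,
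\[
p_i\xrightarrow{\subseteq C}q_i\xrightarrow{\subseteq C}r_i\qquad\text{for }i=1,2.
\]
Indeed, $C$ is good and contains every good alphabet. Trying the at most $n^6$ choices of states builds $G$ in polynomial time. By definition of $G$, Condition~\ref{c:path} holds exactly when $G$ has a path from $I_1\times I_2$ to $F_1\times F_2$.
\end{proof}

We turn to Proposition~\ref{prop:criterion}. The implication \ref{c:insep}${}\Rightarrow{}$\ref{c:words} is the case $k=\kappa$ of~\eqref{eq:insep}. The implication \ref{c:path}${}\Rightarrow{}$\ref{c:insep} is the usual pumping argument.

\begin{lemma}
\label{lem:pumping}
If both $\Aut_1$ and $\Aut_2$ have a $P$-path, then their languages are not PT-separable.
\end{lemma}

\begin{proof}
Fix $k$, and read a word along each of the two $P$-paths, as follows. For an atom $a^?$, read $a$. For an atom $B^*$, go $k$ times around the loop, which reads a word $xy^kz$ with $x,z\in B^*$ and $\content y=B$. Then $\Sub_k(xy^kz)$ is the set of all words over $B$ of length at most $k$, whatever $x,y,z$ are. The two accepted words are thus $\sim_k$-equivalent factor by factor. Since $\sim_k$ is a congruence, \eqref{eq:insep} holds.
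\end{proof}

It remains to prove \ref{c:words}${}\Rightarrow{}$\ref{c:path}. Define the \emph{weight} of an atom by
\[
\|a^?\|=1,\qquad \|B^*\|=(2n)^{|B|},
\]
and the weight $\|P\|$ of a product as the sum of the weights of its atoms. Every word belongs to the product $A^*$, hence to some product of least weight. The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:lightest}
Let $\Aut$ be an NFA with at most $n$ states, let $u\in L(\Aut)$, and let $P$ have least weight among the products containing $u$. Then $\Aut$ has a $P$-path.
\end{lemma}

\begin{proof}
Write $P=e_1\cdots e_m$ and $u=u_1\cdots u_m$ with $u_j\in e_j$. Cut a successful path labeled $u$ accordingly:
\[
p_0\xrightarrow{u_1}p_1\xrightarrow{u_2}\cdots\xrightarrow{u_m}p_m.
\]
Fix $j$. No product lighter than $e_j$ contains $u_j$, since substituting it for $e_j$ would give a product lighter than $P$ containing $u$. We deduce that $p_{j-1}\step{e_j}p_j$.

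If $e_j=a^?$, then $u_j\neq\varepsilon$, because $\varepsilon$ belongs to the empty product, of weight~$0$. So $u_j=a$, as required.

If $e_j=B^*$, follow the path labeled $u_j$ from $q_1=p_{j-1}$ up to its last visit to $q_1$. If the path does not end there, take its next transition, to a state $q_2$, continue up to the last visit to $q_2$, and so on. The path takes the form
\[
q_1\xrightarrow{w_1}q_1\xrightarrow{a_1}q_2\xrightarrow{w_2}q_2\xrightarrow{a_2}\cdots\xrightarrow{a_{\ell-1}}q_\ell\xrightarrow{w_\ell}q_\ell=p_j,
\]
where the $a_h$ are letters and the $w_h$ are possibly empty words. The states $q_h$ are distinct, so $1\leq\ell\leq n$. With $B_h=\content{w_h}\subseteq B$, we have
\[
u_j\in B_1^*\,a_1^?\,B_2^*\cdots a_{\ell-1}^?\,B_\ell^*.
\]
Suppose that every $B_h$ is a proper subset of $B$. Then $|B|\geq1$, and this product has at most $2n-1$ atoms, each of weight at most $(2n)^{|B|-1}$. It is thus lighter than $B^*$, which is impossible. Hence $B_h=B$ for some $h$, and $p_{j-1}\xrightarrow{\subseteq B}q_h\xrightarrow{=B}q_h\xrightarrow{\subseteq B}p_j$.
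\end{proof}

Next, membership in a short product is decided by short subwords.

\begin{lemma}[{\cite{KS}}]
\label{lem:products}
A product $P=e_1\cdots e_m$ is a union of $\sim_{m+1}$-classes.
\end{lemma}

\begin{proof}
Let $P_j=e_j\cdots e_m$ for $j\leq m$, let $P_{m+1}=\{\varepsilon\}$ and $P_{m+2}=\varnothing$. These languages are closed under taking subwords, and they form a chain $P_1\supseteq\cdots\supseteq P_{m+2}$. For a letter $a$ and $j\leq m$, we have $a^{-1}P_j=(a^{-1}e_j)P_{j+1}\cup a^{-1}P_{j+1}$ and $a^{-1}P_{j+1}\subseteq P_{j+1}$. Therefore,
\[
a^{-1}P_j=
\begin{cases}
P_j & \text{if $e_j=B^*$ with $a\in B$},\\
P_{j+1} & \text{if $e_j=a^?$},\\
a^{-1}P_{j+1} & \text{otherwise}.
\end{cases}
\]
Since $a^{-1}P_{m+1}=a^{-1}P_{m+2}=P_{m+2}$, a downward induction shows that each $a^{-1}P_j$ equals some $P_{j'}$ with $j'\geq j$.

Now let $u\sim_{m+1}v$ with $u\notin P$. When $u$ is read from left to right, the residual of $P$ moves down the chain, so it changes at most $m+1$ times. Erase from $u$ the letters that leave it unchanged. We get a word $x\in\Sub_{m+1}(u)$ with $x^{-1}P=u^{-1}P$, so that $x\notin P$. But $x$ is also a subword of $v$, and $P$ is closed under taking subwords. Hence $v\notin P$.
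\end{proof}

The two lemmas give the missing implication.

\begin{lemma}
\label{lem:converse}
If $u\in L(\Aut_1)$, $v\in L(\Aut_2)$ and $u\sim_\kappa v$, then both $\Aut_1$ and $\Aut_2$ have a $P$-path, for the same product $P$.
\end{lemma}

\begin{proof}
Let $P$ have least weight among the products containing $u$ or $v$. Then $\|P\|\leq\|A^*\|=\kappa-1$. Every atom weighs at least $1$, so $P$ has at most $\kappa-1$ atoms. By Lemma~\ref{lem:products}, it contains both $u$ and $v$. It is therefore a lightest product for each of them, and Lemma~\ref{lem:lightest} applies to both automata.
\end{proof}

This completes the proofs of Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main}.

\end{document}
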